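# Faster Algorithms and Lower Bounds for a Proportionate Flow Shop of Batching Machines

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a proportionate flow shop with $m$ parallel batching machines and $n$ jobs with release dates. The fastest known algorithms for fixed $m$, due to Hertrich et al. (2020), take $n^{m^2+O(m)}$ time. We minimize the makespan in $n^{m^2/4+O(m)}$ time and the total completion time in $n^{m^2/2+O(m)}$ time. We also show that no exponent $O(m^{2-\gamma})$ with $\gamma>0$ is possible, unless the Satisfiability Hypothesis of Stearns and Hunt fails. Moreover, both problems are W[1]-hard with respect to $m$. If $m$ is part of the input, they are strongly NP-hard, even without release dates. No hardness result was previously known for this model.

## 1 Introduction

Production lines for individualized drugs consist of many steps, and the equipment used in a step often serves several orders at once. A planner must repeatedly decide whether to start a partly filled machine or to wait for further orders. This paper asks how the difficulty of these decisions grows with the length of the line.

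Formally, *jobs* $J_1,\dots,J_n$ visit *machines* $M_1,\dots,M_m$ in this order, and $J_j$ cannot start before its *release date* $r_j\ge0$. Machine $M_i$ processes one *batch* of at most $b_i$ jobs at a time. The jobs of a batch start together and finish together $p_i>0$ time units later. We describe a machine by the pair $(p_i,b_i)$. The completion time of $J_j$ on $M_i$ is $c_{ij}$, and $C_j=c_{mj}$.

We consider *sum objectives* $\sum_jf_j(C_j)$ and *bottleneck objectives* $\max_jf_j(C_j)$ with nondecreasing $f_j$. The main examples are the total completion time $\sum C_j$ and the makespan $C_{\max}$. Given weights $w_j$ and due dates $d_j$, further examples are $\sum w_jC_j$, the maximum lateness $L_{\max}$, the total tardiness $\sum T_j$, and the number of late jobs $\sum U_j$. In three-field notation the problem is
$$Fm\mid r_j,\ p_{ij}=p_i,\ p\text{-batch},\ b_i\mid f .$$
Following Hertrich et al. (2020), we call this model a *PFB*.

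**Example 1.** Four jobs, released at time 0, visit the machines $(3,3)$, $(1,1)$, $(5,3)$. They can reach $M_3$ at times $4,5,6,7$. Splitting them there into batches of sizes $(3,1)$, $(2,2)$, or $(1,3)$ gives makespan $16$, $15$, or $14$. Behind a machine of small capacity, the size of a batch thus determines its delay. Our hardness proofs build on this effect.

Section 2 fixes notation and relates the objectives to each other. Section 3 contains the algorithms. Section 4 proves NP-hardness, and Section 5 gives the lower bound on the exponent. Section 6 lists open questions.

### 1.1 Literature

For two machines, polynomial algorithms were given by Ahmadi et al. (1992), Sung and Yoon (1997), and Sung and Kim (2003). Sung et al. (2000) developed reduction rules and heuristics for longer lines.

The closest work is that of Hertrich et al. (2020). Their main result (Theorem 12) computes the best schedule with a given job order in $O(n^{m^2+4m+1})$ time for any sum or bottleneck objective. Their dynamic program adds one job at a time. It draws completion times from polynomially large sets, extending an observation of Baptiste (2000). They ask for the complexity when $m$ is part of the input, and whether the problem is fixed-parameter tractable in $m$. The first question is repeated by Hertrich et al. (2022). We know of no later progress on either question or on the running time. Known hardness results concern more general models, such as job-dependent processing times (Potts et al. 2001).

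Lower bounds on exponents are usually derived from the Exponential Time Hypothesis (ETH). A recent preprint (arXiv:2612.07761, Section 13) refers to a refutation of ETH and works with the weaker *Satisfiability Hypothesis* (SH) of Stearns and Hunt (1990). We have not examined that refutation, and we make the same choice: none of our results assumes ETH. We use SH in the following form.

> **SH.** There is no $\gamma>0$ such that 3-SAT with $M$ clauses can be decided in $2^{O(M^{1-\gamma})}$ time.

One step of our reduction routes a formula through a small graph with low congestion. This idea is due to Marx (2010); see also Karthik et al. (2023). The routing via intermediate nodes follows Valiant and Brebner (1981).

### 1.2 Our results

Table 1 summarizes the algorithms. Every exponent is improved for all $m\ge3$. For $m=2$, the specialized algorithms cited above remain preferable.

| Objective | Hertrich et al. (2020) | This paper | $m=10$ |
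|---|---|---|---|
| bottleneck, given order | $m^2+4m+1$ | $\lfloor(m+1)^2/4\rfloor+2m+1$ (\*) | $141\to51$ |
| sum, given order; $\sum C_j$ | $m^2+4m+1$ | $(m^2+5m+2)/2$ | $141\to76$ |
| $C_{\max}$; $L_{\max}$ with $r_j=0$ | $m^2+2m-2$ | $\lfloor m^2/4\rfloor+2m-1$ (\*) | $118\to44$ |
| $\sum w_jC_j$, $\sum T_j$ with $r_j=0$ | $m^2+2m-2$ | $(m+1)(m+2)/2$ | $118\to66$ |

*Table 1: Exponents of $n$ in the running time. Entries marked (\*) carry an additional factor $\log n$.*

We also answer both questions above. Theorem 10 proves strong NP-hardness for identical jobs without release dates. Theorem 16 proves W[1]-hardness in $m$. It further shows that, under SH, the exponent for $C_{\max}$ and $\sum C_j$ cannot be lowered to $O(m^{2-\gamma})$. The quadratic exponent is therefore essentially inherent in the problem.

## 2 Permutation Schedules and Shifted Times

A *permutation schedule* uses the same job order on every machine. We rely on the following result.

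**Theorem 2** (Hertrich et al. 2020, Theorems 3 and 17). *For $C_{\max}$ and $\sum C_j$, every order by nondecreasing release dates is the order of an optimal permutation schedule. Without release dates, the same holds for $\sum w_jC_j$ with nonincreasing weights, and for $L_{\max}$ and $\sum T_j$ with nondecreasing due dates.*

Unless stated otherwise, schedules are permutation schedules in index order. We may then assume $r_1\le\dots\le r_n$, because replacing $r_j$ by $\max_{j'\le j}r_{j'}$ does not change the set of schedules. We write $[k]=\{1,\dots,k\}$, and $\mathbf 1(\cdot)$ denotes an indicator.

The *time* of $J_j$ on $M_i$ will always mean the shifted value
$$s_{ij}=c_{ij}-(p_1+\dots+p_i),\qquad s_{0j}=r_j .$$
Thus $C_j=s_{mj}+\bar p$, where $\bar p=\sum_ip_i$. Times that are nondecreasing in $j$ describe a feasible schedule if and only if

- $s_{ij}\ge s_{i-1,j}$ for all $i$ and $j$, and
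- on each $M_i$, at most $b_i$ jobs have the same time, and distinct times differ by at least $p_i$.

In particular,
$$s_{ij'}\ge s_{ij}+p_i\lfloor(j'-j)/b_i\rfloor\qquad\text{for } j\le j'. \tag{1}$$
A schedule *meets* $D$ if $s_{mn}\le D$.

Part (a) of the next lemma is due to Hertrich (2018). Parts (b) and (c) are the usual time reversal.

**Lemma 3.** *Deciding whether a schedule meets $D\ge0$ reduces*

*(a) to minimizing $\sum C_j$ with the same release dates and one more machine, and*

*(b) to minimizing any of $L_{\max}$, $\sum T_j$, $\sum U_j$ on $m$ machines without release dates.*

*Moreover, (c) minimizing $L_{\max}$ without release dates reduces to minimizing $C_{\max}$ on $m$ machines.*

*Proof.* For (a), append the machine $(nD+1,n)$. We have $\sum_js_{m+1,j}\le nD$ exactly if this machine processes a single batch at time at most $D$.

For (b), reverse the machine order and reflect the unshifted time axis by $t\mapsto C-t$, where $C=D+\bar p$. Schedules of makespan at most $C$ correspond to schedules without release dates in which each $J_j$ is completed by $C-r_j$. For (c), apply the same reflection with $r_j=\max_{j'}d_{j'}-d_j$. The optimal values then differ by $\max_{j'}d_{j'}$. ∎

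## 3 Dynamic Programming for a Given Job Permutation

We save time in two ways. First, we add one batch at a time, so that a state has only $O(n)$ successors. Second, for bottleneck objectives we measure times on the later machines backwards from deadlines, which leaves fewer candidates. Running times count arithmetic operations and evaluations of the $f_j$, and $m$ is fixed.

**Lemma 4.** *Let $\Theta_1,\dots,\Theta_m$ be sorted, nonempty finite sets. For any sum or bottleneck objective, a best schedule with $s_{ij}\in\Theta_i$ for all $i,j$ can be found in $O(n^{m+1}\prod_i|\Theta_i|)$ time, if one exists.*

*Proof.* A *state* is a vector $(N_i,t_i)_{i\in[m]}$. Here $N_i$ is the number of jobs placed on $M_i$, and $t_i\in\Theta_i\cup\{-\infty\}$ is the time of the latest batch there. Initially $N_i=0$ and $t_i=-\infty$. Put $N_0=n$.

A *move* chooses a machine $M_i$ and an integer $N'$ with $N_i<N'\le\min\{N_i+b_i,N_{i-1}\}$. It places the jobs $J_{N_i+1},\dots,J_{N'}$ on $M_i$ at time
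$$t=\min\{x\in\Theta_i: x\ge t_i+p_i,\ x\ge t_{i-1}\},$$
where $t_0$ stands for $r_{N'}$, and replaces $(N_i,t_i)$ by $(N',t)$. The move is unavailable if no such $t$ exists. A move on $M_m$ costs the sum, or the maximum, of $f_j(t+\bar p)$ over its jobs. Other moves do not contribute to the cost.

Every path to a state with $N_m=n$ describes a feasible schedule, because the jobs of a new batch have times at most $t_{i-1}$ on the preceding machine.

Conversely, take a schedule with times in the sets $\Theta_i$. Sort its batches by time, breaking ties by machine index, and use them as moves. Each job is then placed on $M_{i-1}$ before it is placed on $M_i$. We claim that no batch receives a time later than its original time $x$. By induction, $t_i+p_i\le x$. Also $t_{i-1}\le x$: for $i=1$ this is feasibility, and otherwise the latest batch on $M_{i-1}$ precedes the current one in the sorted order. Since $x\in\Theta_i$, the move is available and $t\le x$. The path therefore costs no more than the schedule.

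It remains to compute a best path in an acyclic graph with $O(n^m\prod_i|\Theta_i|)$ states and $O(n)$ moves per state. The time $t$ is the maximum of two values that can be tabulated by merging sorted lists. The costs can be tabulated in $O(n^2|\Theta_m|)$ time. Each move then takes constant time. ∎

For given deadlines $\delta_1,\dots,\delta_n$, define
$$\Gamma_i=\Big\{r_j+\sum_{l\le i}\lambda_lp_l\Big\},\qquad \Gamma_i'=\Big\{\delta_j-\sum_{l\ge i}\lambda_lp_l\Big\},$$
where $j\in[n]$ and $\lambda_l\in\{0,\dots,n-1\}$. Then $|\Gamma_i|\le n^{i+1}$ and $|\Gamma'_i|\le n^{m-i+2}$. Up to the shift, the sets $\Gamma_i$ and part (a) below are those of Hertrich et al. (2020).

**Lemma 5.** *(a) Every schedule can be changed into one with $s_{ij}\in\Gamma_i$ for all $i,j$ without increasing any time.*

*(b) Let $0\le h\le m$. If some schedule satisfies $s_{mj}\le\delta_j$ for all $j$, then one such schedule has $s_{ij}\in\Gamma_i$ for $i\le h$ and $s_{ij}\in\Gamma_i'$ for $i>h$.*

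*Proof.* Keep all batches. For $i=1,\dots,h$, move the batches on $M_i$ as early as possible. The first batch of each maximal run of back-to-back batches then has the time of one of its jobs on $M_{i-1}$, or a release date if $i=1$. A run has at most $n$ batches, so $s_{ij}\in\Gamma_i$ by induction. With $h=m$, this proves (a).

For (b), continue with $i=m,\dots,h+1$ and move the batches on $M_i$ as late as possible, respecting the deadlines. The last batch of each run has the time of one of its jobs on $M_{i+1}$, or a deadline if $i=m$. Hence $s_{ij}\in\Gamma'_i$. The constraints between $M_h$ and $M_{h+1}$ only gain slack. ∎

**Theorem 6.** *For fixed $m$ and a given job order, a best permutation schedule can be found*

*(i) in $O(n^{(m^2+5m+2)/2})$ time for any sum objective, and*

*(ii) in $O(n^{\lfloor(m+1)^2/4\rfloor+2m+1}\log n)$ time for any bottleneck objective.*

*Proof.* For (i), apply Lemma 4 with $\Theta_i=\Gamma_i$. The exponent is $m+1+\sum_i(i+1)$.

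For (ii), Lemma 5(a) shows that the optimum is one of the at most $n^{m+2}$ values $f_j(t+\bar p)$ with $t\in\Gamma_m$. Sort them and use binary search. To test a value $y$, put
$$\delta_j=\max\{t\in\Gamma_m:f_j(t+\bar p)\le y\},$$
rejecting $y$ if one of these sets is empty. By Lemma 5(a), a schedule of value at most $y$ exists exactly if these deadlines can be kept. By Lemma 5(b) with $h=\lfloor m/2\rfloor$, we can decide this using Lemma 4 with sets of size $|\Theta_i|\le n^{1+\min\{i,m+1-i\}}$. The bound follows from $\sum_i\min\{i,m+1-i\}=\lfloor(m+1)^2/4\rfloor$. ∎

**Corollary 7.** *For fixed $m\ge2$, all bounds in Table 1 hold.*

*Proof.* The bound for $\sum C_j$ follows from Theorems 2 and 6. Without release dates we have $|\Gamma_i|\le n^i$, which gives the last row.

For the makespan, we eliminate the last machine, as Hertrich et al. (2020) do. By (1),
$$s_{mn}\ge\max_j\big(s_{m-1,j}+p_m\lfloor(n-j)/b_m\rfloor\big).$$
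Equality is attained by setting $s_{mj}=s_{mn}-p_m\lfloor(n-j)/b_m\rfloor$. The right-hand side is a bottleneck objective on $m-1$ machines, so Theorem 6(ii) applies. Lemma 3(c) transfers the bound to $L_{\max}$. ∎

## 4 An Arbitrary Number of Machines

Both of our reductions use one building block, which turns the size of a batch into a delay. It depends on a parameter $\Delta>0$.

**Definition 8.** A *splitter* is a machine with processing time at most $\Delta$. A *collector* is the machine $(\Delta,n)$. A *gate* is a machine with processing time at least $2\Delta$. A *stage* is placed directly behind a gate and has the form
$$\text{splitter, collector, splitter, collector, }\dots,\text{ splitter, gate}.$$
Its *delay function* is $\varphi(w)=\sum p\lfloor(w-1)/b\rfloor$, where the sum runs over its splitters $(p,b)$.

**Lemma 9.** *Consider a stage whose own gate has processing time $g$.*

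*(a) Suppose $w$ consecutive jobs share the time $t$ on the preceding gate and the time $t'<t+\Delta$ on the gate of the stage. Then $t'\ge t+\varphi(w)$.*

*(b) Suppose the preceding gate processes batches of sizes $n_k$ at times $t_0<t_1<\cdots$. Assume that each of them fits on the gate of the stage and satisfies $\varphi(n_k)\le\Delta$. If $t'_k\ge t_k+\varphi(n_k)$ and $t'_{k+1}\ge t'_k+g$ for all $k$, then the schedule can be extended so that the gate of the stage processes the same batches at times $t'_k$.*

*Proof.* (a) On each collector, the times of the $w$ jobs lie in $[t,t']$ and hence coincide. By (1), a splitter $(p,b)$ increases this common time by at least $p\lfloor(w-1)/b\rfloor$.

(b) On each splitter, cut batch $k$ into $\lceil n_k/b\rceil$ batches that run back to back. On the next collector, reunite them at the time of the last one. All times used for batch $k$ lie in $[t_k,t_k+\varphi(n_k)]\subseteq[t_k,t_k+\Delta]$. Since $t_{k+1}\ge t_k+2\Delta$, different batches do not conflict. ∎

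We now reduce from Vertex Cover. Each vertex corresponds to a batch, and a vertex is chosen by making its batch one job smaller. Every edge is tested by two stages. A schedule could try to change its batches between tests, but jobs can only move to later batches. Sufficiently many repetitions of the tests therefore rule this out.

**Theorem 10.** *If $m$ is part of the input, minimizing $C_{\max}$ in a PFB is strongly NP-hard, even without release dates. The same holds for $\sum C_j$, $L_{\max}$, $\sum T_j$, $\sum U_j$, and their weighted versions.*

*Proof.* By Lemma 3, it suffices to treat the makespan. Take a graph with vertex set $[K-1]$, edge set $E\ne\emptyset$, and a bound $\kappa\le K-1$. Put
$$W=2K^2,\qquad n=\sum_{k=0}^K(W+2k)=(K+1)(W+K),\qquad R=|E|(nK+1),$$
$$\Delta=2KR+1,\qquad G=(K+1)\Delta,\qquad D=K(G+2R).$$

The first machine is $M_1=(K\Delta,\,W+K-1)$. It is followed by gate 0 and then by $2R$ stages, which end in gates $1,\dots,2R$. Gate $\ell$ is $(G+\ell,\,b)$ with $b=W+2K+\kappa\le2W$.

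For $0\le\rho<R$, the two stages between gates $2\rho$ and $2\rho+2$ form a *test*. The tests are grouped into $nK+1$ consecutive *rounds*, each containing one test per edge. In the test for an edge $\{u,v\}$ with $u<v$, all splitters have processing time 1. Their capacities are

- in the first stage: $W+2k-\mathbf 1(k=u)$ for $0\le k\le K-1$, and $W+2K-1$;
- in the second stage: $W+2k-\mathbf 1(k=v)$ for $1\le k\le K-1$.

For $w\le2W$, the delay functions $\varphi,\varphi'$ of these stages count the capacities smaller than $w$:

| $w$ | $\varphi(w)$ | $\varphi'(w)$ |
|---|---|---|
| $W$ | $0$ | $0$ |
| $W+2k-1$, $\ 1\le k\le K$ | $k$ | $k-1$ |
| $W+2k$, $\ 1\le k\le K-1$ | $k+\mathbf 1(k=u)$ | $k-1+\mathbf 1(k=v)$ |
| $W+2K\le w\le2W$ | $K+1$ | $K-1$ |

All numbers, including $n$ and $m$, are polynomial in $K$. We claim that a schedule meets $D$ exactly if there is a vertex cover of size at most $\kappa$.

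*From a cover to a schedule.* Let $X$ be such a cover. On all gates, use batches $0,\dots,K$ of sizes $n_k=W+2k-\mathbf 1(k\in X)$ for $k<K$ and $n_K=W+2K+|X|$. Let $M_1$ run back to back from time 0, with all batches but the last one full. For $k<K$ we have $n_0+\dots+n_k\le(k+1)b_1$, so these jobs have time at most $kp_1\le kG$ on $M_1$. Since $n\le(K+2)b_1$, all jobs have time at most $(K+1)p_1=KG$ there.

On gate $2\rho$, give batch $k$ the time $k(G+2\rho)$. On gate $2\rho+1$, which lies in the test for $\{u,v\}$, give it the time $k(G+2\rho+1)+\varepsilon_k$. Here $\varepsilon_k=\mathbf 1(k=K)$ if $u\in X$, and $\varepsilon_k=\mathbf 1(k\ge u)$ otherwise. In the latter case $v\in X$. In both cases $\varepsilon_k$ is nondecreasing, and the table gives $\varphi(n_k)\le k+\varepsilon_k$ and $\varphi'(n_k)\le k-\varepsilon_k$. Lemma 9(b) yields a schedule that meets $D$.

*From a schedule to a cover.* Consider a schedule that meets $D$. Since $Kb<n$ and $(K+1)G>D$, every gate processes exactly $K+1$ batches, which we number $0,\dots,K$. Their times $t_{\ell,k}$ satisfy
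$$k(G+\ell)\le t_{\ell,k}\le D-(K-k)G<kG+\Delta. \tag{2}$$
Hence the batch number of a job never decreases from one gate to the next. Lemma 9(a) applies to any consecutive jobs that keep their batch number.

By (1), the last $n-Kb_1=W+2K$ jobs have time at least $Kp_1=(K-1)G+\Delta$ on $M_1$. They therefore belong to batch $K$ on every gate. Lemma 9(a) gives $t_{2\rho+2,K}\ge t_{2\rho,K}+2K$, and so $t_{2\rho,K}\le K(G+2\rho)$. Together with the spacing on gate $2\rho$ and (2), this forces
$$t_{2\rho,k}=k(G+2\rho)\qquad\text{for all }\rho\text{ and }k .$$

Batch numbers increase at most $nK$ times in total. So there is a round in which all gates, including the one preceding it, use the same batches. Let $n_0,\dots,n_K$ be their sizes. For a test in this round and $k\le k'$, Lemma 9(a) gives
$$t_{2\rho+2,k'}\ge t_{2\rho,k}+\varphi(n_k)+(k'-k)(G+2\rho+1)+\varphi'(n_{k'}),$$
that is,
$$\varphi(n_k)+\varphi'(n_{k'})\le k+k' .$$
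With $k=k'<K$, this shows $n_k\le W+2k$. With $(k,k')=(u,v)$, it shows $n_u<W+2u$ or $n_v<W+2v$. Thus $\{k\in[K-1]:n_k<W+2k\}$ is a vertex cover. Its size is at most
$$\sum_{k<K}(W+2k-n_k)=n_K-(W+2K)\le\kappa. \qquad ∎$$

## 5 A Lower Bound for the Exponent

We now show that $O(h)$ machines can check the choice of $h^2$ numbers. The reduction passes through the following problem.

**Definition 11.** An instance of *Balanced Matrix* consists of integers $h\ge2$ and $U\ge1$, nonempty sets $A_{ac}\subseteq\{-U,\dots,U\}$, and positive integers $\tau_c,\sigma_a$, for $a,c\in[h]$. A solution is a choice of entries $X_{ac}\in A_{ac}$ such that $\sum_c\tau_cX_{ac}=0$ for every $a$ and $\sum_a\sigma_aX_{ac}=0$ for every $c$.

**Lemma 12.** *Let $q\ge2$, and let at most $q^2$ constraints be given, each as a truth table on at most $\ell$ Boolean variables. In $2^{O(\ell+q^4)}$ time, one can construct an instance of Balanced Matrix with $h=q+1$ and $U\le2^{O(\ell+q^4)}$ that has a solution exactly if the constraints are simultaneously satisfiable.*

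The proof does not involve scheduling and is given in the appendix.

We represent each matrix entry by the sizes of two batches. A stage will respond only to periodically spaced batches, and a sequence of stages adds up the resulting delays. The equations for different rows are checked by the same machines at staggered times.

### 5.1 Construction

**Positions.** Take an instance of Balanced Matrix and double all coefficients, so that $\tau_1\ge2$. Put $\Lambda=2h(h+1)$ and $K=11\Lambda$. Cell $(a,c)$ receives the even *position*
$$k(a,c)=5\Lambda+2a(h+1)+2ch\in[5\Lambda+2,\,7\Lambda].$$
As $h$ and $h+1$ are coprime, this formula determines $(a,c)$ uniquely, even if one of $a,c$ ranges over $\mathbb Z$. For even $k\in[K]$, let $A_k=A_{ac}$ if $k=k(a,c)$ for a cell $(a,c)$, and $A_k=\{0\}$ otherwise.

We use four *patterns*. Each has a period $\Pi$, offsets $\theta_i$, and coefficients $\alpha_i$ for $i\in[2h-1]$. We set $\alpha_i=0$ for even $i$, and $\theta_0=\theta_1$.

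| Pattern | $\Pi$ | $\theta_i$ | $\alpha_{2l-1}$ |
|---|---|---|---|
| 1 | $2(h+1)$ | $(i+1)h$ | $\tau_l$ |
| 2 | $2(h+1)$ | $(i+1)h-1$ | $\tau_l$ |
| 3 | $2h$ | $(i+1)(h+1)$ | $\sigma_l$ |
| 4 | $2h$ | $(i+1)(h+1)-1$ | $\sigma_l$ |

A *train* of a pattern is a sequence $(\theta_i+\nu\Pi)_{i\in[2h-1]}$ with $\nu\in\mathbb Z$. Its *value* under a vector $y$ is $\sum_i\alpha_iy_{\theta_i+\nu\Pi}$.

In every pattern, $\Pi$ divides $\Lambda$, $1\le\theta_i\le\Lambda$, and $\theta_i-\theta_{i-1}<\Pi$. Any $\Lambda$ consecutive integers contain a whole train. For each row $a$, pattern 1 has a train whose members with odd index are $k(a,1),\dots,k(a,h)$. No other train of pattern 1 has a cell position at an odd index. Pattern 3 does the same for the columns. Patterns 2 and 4 are obtained from them by subtracting 1.

**Jobs.** Put $Q=25U\Lambda^2$, $B=4Q^2$, and $\mu=B-2Q$. For $0\le k\le K$, let
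$$\bar n_k=2Q(Q+k)+1+3U\cdot\mathbf 1(k\text{ odd}),\qquad e_k=\bar n_0+kB,\qquad \bar N_k=e_k-\bar n_k .$$
There are $n=e_K$ jobs. The batch that ends with $J_{e_k}$ will have size close to $\bar n_k$. Note that
$$\bar N_{k+1}-\bar N_k=\begin{cases}\mu-3U,&k\text{ even},\\ \mu+3U,&k\text{ odd}.\end{cases} \tag{3}$$
Moreover, for $k\in[K]$ and $|y|\le U$, as well as for $k=y=0$,
$$2Q^2<\bar n_k+y\le3Q^2. \tag{4}$$

**Stages.** Put $S=U(\sum_c\tau_c+\sum_a\sigma_a)$, $\eta=2S$, and $H=3\eta\Lambda$. Each pattern gives a *block* of $2h-1$ stages. Stage $i$ contains the splitter
$$\big(H\Pi,\ \Pi(2Q+2\theta_i-1)\big)$$
and, if $\alpha_i>0$, also the splitter $(\alpha_i,1)$. Let $\varphi_i$ be its delay function, and define the affine function
$$\lambda_i(k)=H(Q+k-\theta_i)+\alpha_i\big(2Q(Q+k)+3U\cdot\mathbf 1(\theta_i\text{ odd})\big).$$

**Lemma 13.** *Let $0\le k\le K$.*

*(a) If $k\equiv\theta_i\pmod\Pi$, then $\varphi_i(\bar n_k+y)\ge\lambda_i(k)+\alpha_iy$ for all integers $y\ge-U$, with equality if $y\le U$.*

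*(b) Otherwise, $\varphi_i(\bar n_k+y)\le\lambda_i(k)-H+4S$ for $|y|\le U$.*

*Proof.* Let $|y|\le U$. Write $w=\bar n_k+y=2Q(Q+k)+1+y'$, so that $|y'|\le4U$. For $b=\Pi(2Q+2\theta_i-1)$ and any integer $\nu$,
$$w-1-(Q/\Pi+\nu)\,b=2Q(k-\theta_i-\nu\Pi)+Q+\big(y'-\nu\Pi(2\theta_i-1)\big).$$
Let $\nu_0=\lfloor(k-\theta_i)/\Pi\rfloor$. For $\nu\in\{\nu_0,\nu_0+1\}$, the last bracket has absolute value at most $4U+24\Lambda^2<Q$. So the expression is positive for $\nu_0$ and negative for $\nu_0+1$. Since $\Pi$ divides $Q$, we obtain $\lfloor(w-1)/b\rfloor=Q/\Pi+\nu_0$.

With $\rho=(k-\theta_i)\bmod\Pi$, it follows that
$$\varphi_i(w)=\lambda_i(k)-H\rho+\alpha_i\big(y+3U(\mathbf 1(k\text{ odd})-\mathbf 1(\theta_i\text{ odd}))\big).$$
As $\Pi$ is even, this proves both claims for $|y|\le U$. For $y>U$, the delay of the first splitter can only be larger, and that of the second is linear in $y$. ∎

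**Machines.** The line consists of
$$M_1=(2G-2U,\,n),\qquad M_2=(1,1),\qquad M_3=(2G,\,n),$$
a gate called *clock 0*, the four blocks in order, and one final machine. The number $G$ is chosen below. The last gate of block $\beta$ is *clock $\beta$*. Within a block, we number the gates $0,\dots,2h-1$, where gate 0 is the preceding clock.

Every gate has an affine *reference time*. For clock 0 it is
$$T^{0}(k)=2Gk+\mu+3U-1 .$$
Within a block, $T_0$ is the reference time of the preceding clock, and
$$T_i(k)=T_{i-1}(k)+\lambda_i(k)-\eta(\theta_i-\theta_{i-1}).$$
All gates have capacity $3Q^2$. If the reference time of a gate has slope $\psi$, then its processing time is $\psi/2$ for a clock and $(\psi-\eta)/2$ otherwise. Let $T^4$ be the reference time of clock 4 and $\psi^4$ its slope. The final machine is $(\psi^4,B)$, and $D=T^4(K)$.

Choose an integer $\Delta$ larger than $\eta$, all splitter processing times, all values $\varphi_i(n)$, and all values $|T_i(k)-2Gk|+2U$ for $0\le k\le K$. None of these depends on $G$. Put $G=4\Delta$. Every slope is then at least $6\Delta$, so Definition 8 is satisfied.

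**Release dates.** For even $k\in[K]$, put
$$N^+_{k-1}=\bar N_{k-1}+\max A_k,\qquad N_k^+=\bar N_k-\min A_k .$$
Also put $N_0^+=0$ and $N^+_{K+1}=n$. The jobs $J_j$ with $N_k^+<j\le N^+_{k+1}$ form *wave* $k$. By (4), wave $k$ contains $J_{e_k}$. Its release dates are
$$r_j=\begin{cases}2Gk+2U+2\min\{x\in A_{k+2}:x\ge j-\bar N_{k+1}\},&k<K\text{ even},\\ 2Gk-2U,&\text{otherwise}.\end{cases}$$
They are nonnegative and nondecreasing in $j$.

The instance has $m\le32h$ machines and $n=O(h^{10}U^2)$ jobs. It can be computed in time polynomial in $U$ and the length of the given instance.

### 5.2 Correctness

If the batch ending with $J_{e_k}$ has time $t_{i,k}$ on gate $i$ of a block, we call $z_{i,k}=t_{i,k}-T_i(k)$ its *lag*. Let $n_k$ be the size of this batch. The condition $t_{i,k}\ge t_{i-1,k}+\varphi_i(n_k)$ is equivalent to
$$z_{i,k}\ge z_{i-1,k}+\varphi_i(n_k)-\lambda_i(k)+\eta(\theta_i-\theta_{i-1}). \tag{5}$$
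The condition that $t_{i,k+1}-t_{i,k}$ is at least twice the processing time of the gate is equivalent to
$$z_{i,k+1}\ge\begin{cases}z_{i,k}&\text{on clocks},\\ z_{i,k}-\eta&\text{on other gates}.\end{cases} \tag{6}$$

**Lemma 14.** *If the Balanced Matrix instance has a solution, then some schedule meets $D$.*

*Proof.* Let $x_k=X_{ac}$ for $k=k(a,c)$, and $x_k=0$ for all other even $k$. Put $y_k=x_k$ and $y_{k-1}=-x_k$ for even $k$. Every train of every pattern then has value 0. Put $n_k=\bar n_k+y_k$, $N_k=\bar N_k-y_k$, and $N_{K+1}=n$.

*The first three machines.* On $M_1$ and $M_3$, let batch $k$ consist of the jobs $N_k+1,\dots,N_{k+1}$. Its last job lies in wave $k$. Its time on $M_1$ is given below, together with its size, which follows from (3).

| $k$ | time on $M_1$ | size |
|---|---|---|
| even, $k<K$ | $2Gk+2U+2x_{k+2}$ | at most $\mu-U$ |
| odd | $2Gk+2x_{k+1}$ | $\mu+3U-2x_{k+1}$ |
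| $K$ | $2GK$ | at most $\mu$ |

These times respect the release dates and differ by at least $2G-2U$. Process the jobs of each batch back to back on $M_2$. In all three cases, the last one has time at most $T^0(k)$. We can therefore give batch $k$ the time $T^0(k)$ on $M_3$.

*The gates.* On every gate, the jobs $N_k+1,\dots,e_k$ form a batch of size $n_k$, which we call *tail* $k$. The jobs between two consecutive tails form one batch, a *head*, which is placed midway between them in time. By (4), all batches fit and every head is smaller than every tail. So the inequality required for a head in Lemma 9(b) follows by averaging those for its two neighbours. It therefore suffices to find lags that satisfy (5) and (6).

Give lag 0 to all tails on all clocks. On clock 0 this is consistent with $M_3$. Within a block, define the partial sums $Y_{i,\nu}=\sum_{l\le i}\alpha_ly_{\theta_l+\nu\Pi}$, so that $|Y_{i,\nu}|\le S$ and $Y_{2h-1,\nu}=0$. For $0<i<2h-1$, put
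$$z_{i,k}=Y_{i,\nu}-\eta\rho,\qquad\text{where }k=\theta_i+\nu\Pi+\rho\text{ and }0\le\rho<\Pi .$$
Condition (6) holds with equality as long as $\nu$ stays the same. When $\nu$ increases, it holds because $\eta=2S$.

If $k=\theta_i+\nu\Pi$, then $z_{i-1,k}=Y_{i-1,\nu}-\eta(\theta_i-\theta_{i-1})$, because $\theta_i-\theta_{i-1}<\Pi$. By Lemma 13(a), both sides of (5) equal $Y_{i,\nu}$. For all other $k$, Lemma 13(b) bounds the right-hand side of (5) by
$$5S-H+\eta\Pi\le-S-\eta\Pi\le z_{i,k}.$$

Finally, the last machine processes tail $k$ together with the preceding head, if any, at time $T^4(k)$. These batches have at most $B$ jobs, and the schedule meets $D$. ∎

**Lemma 15.** *If some schedule meets $D$, then the Balanced Matrix instance has a solution.*

*Proof.* *Step 1: tails.* By (1), job $J_{e_k}$ has time at most $T^4(k)$ on the final machine, and hence on every machine. So the jobs $N_k^++1,\dots,e_k$ have all their times in the window
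$$I_k=[\,2Gk-2U,\ 2Gk-2U+\Delta\,).$$
These windows are disjoint. Jobs with times in a common window share a batch on $M_1$, on $M_3$, and on every gate.

Let $N_k$ be the number of jobs whose time on $M_3$ is smaller than that of $J_{e_k}$. Then $N_k\le N_k^+$, and $N_k\ge e_{k-1}$ for $k\ge1$. We call the jobs $N_k+1,\dots,e_k$ *tail* $k$. From $M_3$ on, their times lie in $I_k$. They therefore share a time $t_{i,k}$ on each gate, and we define their lags as above.

Put $n_k=e_k-N_k$ and $y_k=n_k-\bar n_k=\bar N_k-N_k$. From $N_k\le N_k^+$ we get $y_k\ge-U$ for all $k$, and
$$y_k\ge0\qquad\text{if }k\le5\Lambda\text{ or }k>7\Lambda. \tag{7}$$
Lemma 9(a) gives (5). By (4), we have $e_{k+1}-(N_k+1)=B+n_k-1\ge6Q^2$, which is twice the capacity of a gate. So (1) gives (6).

Let $Z_\beta(k)$ be the lag of tail $k$ on clock $\beta$. Each $Z_\beta$ is nondecreasing, and $Z_4\le0$. Now take a train $k_1,\dots,k_{2h-1}$ of pattern $\beta$ within $[0,K]$, and put $k_0=k_1$. By (6), (5), and Lemma 13(a), we have $z_{i,k_i}\ge z_{i-1,k_{i-1}}+\alpha_iy_{k_i}$. Summing over $i$ gives
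$$Z_\beta(k_{2h-1})\ge Z_{\beta-1}(k_1)+\sum_i\alpha_iy_{k_i}. \tag{8}$$

*Step 2: entries.* We claim that for every odd $k\in[K]$ there is $x_{k+1}\in A_{k+1}$ with
$$y_k\ge-x_{k+1}\qquad\text{and}\qquad y_{k+1}\ge x_{k+1}-Z_0(k). \tag{9}$$
Let $u$ be the number of jobs whose time on $M_1$ is smaller than that of $J_{e_k}$. Then $e_{k-1}\le u\le N_k^+$, so $J_u$ lies in wave $k-1$. Hence $r_u=2G(k-1)+2U+2x$ for some $x\in A_{k+1}$ with $u\le\bar N_k+x$. We set $x_{k+1}=x$.

Job $J_{u+1}$ is in a later batch on $M_1$ than $J_u$, so
$$s_{1,u+1}\ge r_u+p_1=2Gk+2x .$$
The jobs $u+1,\dots,e_k$ thus have their times in $I_k$ and share a batch on $M_3$. This gives $N_k\le u\le\bar N_k+x$, which is the first inequality in (9).

On $M_3$, the times of $J_{e_k}$ and $J_{e_{k+1}}$ differ by less than $2G+\Delta<2p_3$. Their batches are therefore consecutive, and $J_{N_{k+1}}$ shares its batch with $J_{e_k}$. Applying (1) on $M_2$ and then (3), we obtain
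$$T^0(k)+Z_0(k)\ge s_{2,N_{k+1}}\ge2Gk+2x+(N_{k+1}-u-1)\ge T^0(k)+x-y_{k+1}.$$
This is the second inequality in (9).

*Step 3: the clocks have lag zero.* For $\beta=4,3,2,1$, apply (8) to a train of pattern $\beta$ within $((6+\beta)\Lambda,(7+\beta)\Lambda]$. Its value is nonnegative by (7). By monotonicity, we obtain successively $Z_{\beta-1}\le0$ on $[0,(6+\beta)\Lambda]$. So all $Z_\beta$ are nonpositive on $[0,7\Lambda]$.

Next, take a train of pattern 1 within $(0,\Lambda]$. Its first member $k$ is even, and $A_k=\{0\}$. By (9), we have $Z_0(k)\ge Z_0(k-1)\ge-y_k$. Since $\alpha_1\ge2$, inequalities (7) and (8) give $0\ge Z_0(k)+2y_k\ge y_k$. Hence $y_k=0$ and $Z_0(k)\ge0$.

For $\beta=1,2,3,4$, now apply (8) to a train of pattern $\beta$ within $(\beta\Lambda,(\beta+1)\Lambda]$. This shows successively that $Z_\beta\ge0$ on $[(\beta+1)\Lambda,K]$. Altogether, every $Z_\beta$ vanishes on $[5\Lambda,7\Lambda]$.

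*Step 4: the equations.* Put $X_{ac}=x_{k(a,c)}\in A_{ac}$. By (9) and Step 3, we have $y_{k(a,c)}\ge X_{ac}$ and $y_{k(a,c)-1}\ge-X_{ac}$. The trains of patterns 1 and 2 that belong to row $a$ lie in $[5\Lambda,7\Lambda]$. For them, (8) yields $\sum_c\tau_cX_{ac}\le0$ and $-\sum_c\tau_cX_{ac}\le0$. Patterns 3 and 4 give the column equations in the same way. ∎

### 5.3 Consequences

We write $|I|$ for the encoding length of an instance in which the jobs are listed individually.

**Theorem 16.** *Consider a PFB with release dates and objective $C_{\max}$ or $\sum C_j$, or a PFB without release dates and objective $L_{\max}$, $\sum T_j$, or $\sum U_j$.*

*(i) The problem is W[1]-hard with respect to $m$.*

*(ii) Unless SH fails, it cannot be solved in time $2^{O(m^c)}\,|I|^{O(m^{2-\gamma})}$ for any constants $c$ and $\gamma>0$.*

*Proof.* By Lemmas 3, 12, 14, and 15, a system of at most $q^2$ Boolean constraints on at most $\ell$ variables each reduces to each of these problems. The reduction takes $2^{O(\ell+q^4)}$ time and uses $m=O(q)$ machines.

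For (i), we reduce from Clique, which is W[1]-hard (Downey and Fellows 1995). To find a clique of size $q$ in a graph with $N$ vertices, use $q$ groups of $\lceil\log_2N\rceil$ variables. For each pair of groups, one constraint demands that they encode adjacent vertices. The reduction then takes $2^{O(q^4)}N^{O(1)}$ time.

For (ii), suppose that such an algorithm exists. We may assume $c\ge1$ and $\gamma\le1$. Given a 3-SAT formula with $M\ge2$ clauses, put $\xi=1/(6c)$ and $q=\lceil M^\xi\rceil$. Distribute the clauses evenly over $q^2$ constraints. Both $\ell$ and $q^4$ are $O(M^{1-2\xi})$. Hence $|I|\le2^{O(M^{1-2\xi})}$ and $m=O(M^\xi)$, and the formula is decided in time
$$2^{O(M^{1/6})}\cdot2^{O(M^{1-2\xi}\cdot M^{(2-\gamma)\xi})}=2^{O(M^{1-\gamma\xi})}.$$
This contradicts SH. ∎

## 6 Conclusions and Future Work

We have reduced the leading term in the exponent from $m^2$ to $m^2/4$ for bottleneck objectives and to $m^2/2$ for sum objectives. Under SH, the power 2 cannot be replaced by a smaller constant. With $m$ as part of the input, the problem is strongly NP-hard even for identical jobs.

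The reduction of Section 5 uses large processing times, and it has to. If all data are integers bounded by a fixed polynomial in $n$, then $|\Gamma_i|=n^{O(1)}$ and Lemma 4 runs in $n^{O(m)}$ time. It would be interesting to know whether this case is fixed-parameter tractable.

Our lower bound does not determine the best coefficient of $m^2$. In particular, we do not know whether $1/4$ is attainable for $\sum C_j$. Theorem 16 also does not cover $C_{\max}$, $\sum C_j$, or $\sum w_jC_j$ without release dates. Finally, for fixed $m$, the high-multiplicity problems raised by Hertrich et al. (2020) remain open, as do the problems that combine release dates with due dates or weights.

## Appendix: Proof of Lemma 12

We may assume that each constraint is satisfiable on its own. Otherwise, we output the instance with all $A_{ac}=\{1\}$ and all coefficients 1, which has no solution. Place the constraints in distinct cells of $[q]^2$, and fill the remaining cells with trivial constraints. Join two cells by an *edge* if they differ in exactly one coordinate.

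**Routing.** For each variable, list the cells whose constraints contain it, and create a *wire* from each of them to the next. Every cell is the source of at most $\ell$ wires and the target of at most $\ell$ wires.

For each pair of a source and a target, distribute their wires as evenly as possible over the $q^2$ intermediate cells. Route a wire from $(a,c)$ to $(a',c')$ with intermediate cell $(y,z)$ along
$$(a,c)\to(a,z)\to(y,z)\to(y,c')\to(a',c'),$$
omitting steps that do not move.

Fix a directed edge and one of the first two steps. At most $q$ pairs of a source and an intermediate cell use this edge in this step. Summing over the $q^2$ targets, each such pair accounts for at most $\ell/q^2+q^2$ wires. The last two steps are symmetric. An edge can be used in two directions and in two of the steps, so it carries at most
$$\omega=4(\lceil\ell/q\rceil+q^3)$$
wires.

A *state* of a cell assigns values to the variables of its constraint and to the variables of all wires on its edges, in such a way that the constraint is satisfied. A cell has at most $2^{\ell+2q\omega}$ states. A state gives each incident edge a *label* in $\{0,\dots,2^\omega-1\}$, namely the values of the variables on that edge, read in a fixed order as a binary number.

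The constraints are simultaneously satisfiable exactly if the states can be chosen so that both ends of every edge give it the same label. Indeed, a satisfying assignment induces such states. Conversely, equal labels make each variable constant along each of its wires.

**Encoding.** Assign a modulus $\pi_{cc'}=\pi_{c'c}$ to each pair of distinct columns in $[q]$, and a modulus $\pi'_{aa'}=\pi'_{a'a}$ to each pair of distinct rows in $[q]$. For these moduli, take distinct primes among the first $q^2$, and raise each to its least power that is at least $2^\omega$. The moduli are pairwise coprime and at most $2^{\omega+q^2}$. With $h=q+1$, define
$$P=\prod_{c<c'}\pi_{cc'},\qquad P_c=\prod_{c'\ne c}\pi_{cc'},\qquad \tau_c=P/P_c\quad(c\in[q]),\qquad \tau_h=P .$$
Define $P'$, $P'_a$, and $\sigma_a$ in the same way from the moduli $\pi'_{aa'}$. Modulo $\pi_{cc'}$, the coefficients $\tau_c$ and $\tau_{c'}$ are invertible, and all other coefficients $\tau_l$ vanish.

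By the Chinese remainder theorem, each state of cell $(a,c)$ determines a unique integer $0\le X<P_cP'_a$ with
$$\tau_cX\equiv\operatorname{sgn}(c'-c)\cdot\big(\text{label of the edge to }(a,c')\big)\pmod{\pi_{cc'}}\qquad\text{for all }c'\ne c,$$
$$\sigma_aX\equiv\operatorname{sgn}(a'-a)\cdot\big(\text{label of the edge to }(a',c)\big)\pmod{\pi'_{aa'}}\qquad\text{for all }a'\ne a.$$
Let $A_{ac}$ be the set of these integers. Put $U=q^2\max_{a,c}P_cP'_a$, and let all sets in row $h$ and column $h$ equal $\{-U,\dots,U\}$. Since $\log_2U=O(q(\omega+q^2))=O(\ell+q^4)$, the instance can be built within the stated time.

**Equivalence.** Given a solution, choose for each cell in $[q]^2$ a state that is encoded by its entry. The equation of row $a$, taken modulo $\pi_{cc'}$, says that the two labels of the edge between $(a,c)$ and $(a,c')$ are congruent. They are smaller than the modulus and hence equal. The column equations do the same for the remaining edges.

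Conversely, take states with matching labels, and let $X_{ac}$ be their encodings. Then $P$ divides $\sum_{c\le q}\tau_cX_{ac}$, and $P'$ divides $\sum_{a\le q}\sigma_aX_{ac}$. So
$$X_{ah}=-\sum_{c\le q}X_{ac}/P_c\qquad\text{and}\qquad X_{hc}=-\sum_{a\le q}X_{ac}/P'_a$$
are integers of absolute value at most $U$, and they balance the first $q$ rows and columns. The last row and the last column are both balanced by
$$X_{hh}=\sum_{a,c\le q}\frac{X_{ac}}{P_cP'_a}=-\sum_{c\le q}\frac{X_{hc}}{P_c}=-\sum_{a\le q}\frac{X_{ah}}{P'_a}.$$
The denominator of this number divides both $P$ and $P'$, which are coprime. Thus $X_{hh}$ is an integer, and $0\le X_{hh}\le q^2\le U$. ∎
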